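\documentclass[reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{xpl}[thm]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Leb}{\mathcal L}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator*{\esup}{ess\,sup}

\title[$\infty$-monotone plans by disjoint translates]
{$L^\infty$-optimal transport maps by disjoint translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brizzi, De Pascale, and Kausamo proved that, for strictly quasiconvex costs
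satisfying a twist condition, every $\infty$-monotone transport plan with
absolutely continuous first marginal is induced by a map. We give a short proof
of their theorem which uses neither density points nor cones. The points at
which the plan splits are covered by countably many compact sets, and each of
these is negligible because it is disjoint from its small translates in one
direction.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ and $\nu$ be Borel probability measures on $\R^d$, and let
$\Pi(\mu,\nu)$ be the set of transport plans between them, that is, of
probability measures on $\R^d\times\R^d$ with marginals $\mu$ and $\nu$. Given a
cost $c:\R^d\times\R^d\to[0,\infty)$, the $L^\infty$-optimal transport problem
asks for a plan whose most expensive displacement is as cheap as possible:
\[
\min_{\gamma\in\Pi(\mu,\nu)}\ \gamma\text{-}\esup c(x,y). \tag{P$_\infty$}
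\]
A basic question is whether some minimizer has the form
$(Id\times T)_\sharp\mu$ for a Borel map $T$.

For $c(x,y)=|x-y|$ and absolutely continuous $\mu$ this was answered by
Champion, De Pascale, and Juutinen \cite{CDJ}, who singled out the
$\infty$-cyclically monotone minimizers and showed that they are induced by
maps. Jylh\"a \cite{Jyl} treated the costs $h(y-x)$ with $h$ strictly
quasiconvex. Brizzi, De Pascale, and Kausamo \cite{BDK} then replaced
translation invariance by a twist condition on the normals to the sublevel sets
of $c(\cdot,y)$. Their main theorem \cite[Theorem 2.19]{BDK} needs only the
two-point version of $\infty$-cyclical monotonicity. (We follow the numbering of
the arXiv version.) More recently, De Pascale and Pegon \cite{DP} have
constructed quasiconvex potentials for the cost $-x\cdot y$, which determine the
direction of transport in that case.

The proofs in \cite{CDJ,Jyl,BDK} rest on density points and cones. In
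\cite{BDK}, the Lebesgue density theorem is used to concentrate the plan on a
set of regular points, near which every cone contains points sent close to a
prescribed target. In each of three cases a cone is then built on which
monotonicity fails, uniformly for all nearby targets.

In this note we prove the same theorem without regular points, cones, or
perturbation of the targets. If $x$ is sent to two points $y\ne\tilde y$, the
hypotheses give a vector $v$ and a number $r$ such that, after possibly
exchanging $y$ and $\tilde y$,
\[
\max\{c(x-v,y),\,c(x+v,\tilde y)\}\le r\le c(x,y),
\]
and both $v$ and $r$ can be taken rational. The main observation is that two
points $x$ and $x-tv$, with $0<t<1$, cannot have this property for the same $v$
and $r$. Hence the points with given $v$ and $r$ form a compact set having
infinitely many disjoint translates in a bounded region, and such a set is
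Lebesgue negligible. No differentiation theorem, potential, or measurable graph
theorem is needed.

Several ingredients have precedents. Strict quasiconvexity along a line is also
what violates monotonicity in \cite[Theorem 2.17]{BDK}, whose authors credit
\cite{Jyl} for part of that argument, and the second case of our
Lemma \ref{twistlemma} is a one-direction form of \cite[Lemma 2.16]{BDK}.
Splitting an exceptional set by rational parameters is a classical device for
monotone operators; see Zaj\'{\i}\v{c}ek \cite{Zaj}. The argument by disjoint
translates is familiar from Vitali's nonmeasurable set and from the theorem of
Steinhaus \cite{Ste}. For integral costs, disjointness was played against a
volume bound by Gigli \cite{Gig} and by Cavalletti and Huesmann \cite{CH}. What
we add is the reformulation \eqref{twist} of the twist condition and the choice
of the sets \eqref{defE}, which allow all the cases to be handled by one
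comparison.

Section \ref{sec:main} contains the complete proof. The remaining sections are
not needed for it: Section \ref{sec:two} recovers the lemma on which the
uniqueness result of \cite{BDK} is based, and Section \ref{sec:ex} gives two
examples.

\section{Definitions and proof of the main theorem}\label{sec:main}

We write $\Leb^d$ for the Lebesgue measure and $\pi^1$ for the projection
$(x,y)\mapsto x$.

\begin{dfn}
A set $\Gamma\subset\R^d\times\R^d$ is \emph{$\infty$-monotone} (IM) if
\begin{equation}\label{IM}
\max\{c(x,y),c(x',y')\}\le\max\{c(x',y),c(x,y')\}
\end{equation}
whenever $(x,y),(x',y')\in\Gamma$. A plan is IM if it is concentrated on an IM
set.
\end{dfn}

Throughout, $c:\R^d\times\R^d\to[0,\infty)$ is continuous. The assumptions of
\cite{BDK} are the following.
\begin{enumerate}[(i)]
\item For each $x$ there is exactly one $y$ with $c(x,y)=0$, and
$\inf_x c(x,y)=0$ for each $y$.
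\item Each function $c(\cdot,y)$ is strictly quasiconvex: for $x\neq\bar x$ and
$0<t<1$,
\[
c((1-t)x+t\bar x,y)<\max\{c(x,y),c(\bar x,y)\}.
\]
\item For each $y$ and each $\lambda>0$, the convex set
$\{c(\cdot,y)\le\lambda\}$ has $C^1$ boundary.
\item If $c(x,y)=c(x,\tilde y)=\lambda>0$, and the sets
$\{c(\cdot,y)\le\lambda\}$ and $\{c(\cdot,\tilde y)\le\lambda\}$ have the same
outer unit normal at $x$, then $y=\tilde y$.
\end{enumerate}

Assumptions (i), (iii), and (iv) enter only through the next lemma.

\begin{lmm}\label{twistlemma}
Assume {\rm(i)--(iv)}. For all $x$ and all $y\ne\tilde y$ there is $v\in\R^d$
such that
\begin{equation}\label{twist}
\max\{c(x-v,y),\,c(x+v,\tilde y)\}<\max\{c(x,y),\,c(x,\tilde y)\}. \tag{T}
\end{equation}
\end{lmm}

\begin{proof}
Exchanging $y$ with $\tilde y$ and $v$ with $-v$ leaves \eqref{twist}
unchanged, so we may assume $\lambda:=c(x,y)\ge c(x,\tilde y)$. By (i),
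$\lambda>0$.

Suppose first that $c(x,\tilde y)<\lambda$. By (i) there is $p$ with
$c(p,y)<\lambda$. Take $v=t(x-p)$ with $t>0$ small. Then $c(x-v,y)<\lambda$ by
(ii), and $c(x+v,\tilde y)<\lambda$ by continuity.

Suppose now that $c(x,\tilde y)=\lambda$, and set
$C=\{c(\cdot,y)\le\lambda\}$ and $\tilde C=\{c(\cdot,\tilde y)\le\lambda\}$.
An interior point of a set is the midpoint of two other points of it, so (ii)
gives $c(\cdot,y)<\lambda$ on $\interior C$ and $c(\cdot,\tilde y)<\lambda$ on
$\interior\tilde C$. In particular $x$ lies on both boundaries, and the outer
unit normals $n$ and $\tilde n$ at $x$ are different by (iv). Take
$v=t(n-\tilde n)$ with $t>0$. Then
\[
(-v)\cdot n=v\cdot\tilde n=-t(1-n\cdot\tilde n)<0,
\]
that is, $-v$ points strictly into $C$ and $v$ strictly into $\tilde C$. As the
boundaries are $C^1$, for small $t$ we have $x-v\in\interior C$ and
$x+v\in\interior\tilde C$, which gives \eqref{twist}.
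\end{proof}

We say that $c$ \emph{satisfies} \eqref{twist} if the conclusion of
Lemma \ref{twistlemma} holds. The second lemma tells us when it pays to
exchange two destinations.

\begin{lmm}\label{swap}
Assume {\rm(ii)}. Let $x'=x-tv$ with $v\ne0$ and $0<t<1$. If
\[
\max\{c(x-v,y),\,c(x'+v,y')\}\le c(x,y),
\]
then the pairs $(x,y)$ and $(x',y')$ violate \eqref{IM}.
\end{lmm}

\begin{proof}
Let $M=\max\{c(x,y),c(x',y')\}$. Since $x'=(1-t)x+t(x-v)$ and
$x=(1-t)x'+t(x'+v)$, assumption (ii) gives
\begin{align*}
c(x',y)&<\max\{c(x,y),\,c(x-v,y)\}\le M,\\
c(x,y')&<\max\{c(x',y'),\,c(x'+v,y')\}\le M. \qedhere
\end{align*}
\end{proof}

\begin{thm}\label{main}
Let $\mu,\nu$ be compactly supported Borel probability measures on $\R^d$ with
$\mu\ll\Leb^d$. Let $c$ be continuous and satisfy {\rm(i)--(iv)} or, more
generally, {\rm(ii)} and \eqref{twist}. Then every IM plan
$\gamma\in\Pi(\mu,\nu)$ is concentrated on the graph of a Borel map $T$ with
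$T_\sharp\mu=\nu$.
\end{thm}

\begin{proof}
The set $\Gamma=\supp\gamma$ is compact. It is IM, because it lies in the
closure of an IM set and $c$ is continuous. Write
$\Gamma_x=\{y:(x,y)\in\Gamma\}$. For $v\ne0$ and $r\in\R$, let $E_{v,r}$ be the
set of those $x$ for which there are $y,\tilde y\in\Gamma_x$ with
\begin{equation}\label{defE}
\max\{c(x-v,y),\,c(x+v,\tilde y)\}\le r\le c(x,y).
\end{equation}
It is compact, being the projection of a compact set of triples
$(x,y,\tilde y)$.

\smallskip
\noindent\underline{\textbf{Step 1}}: $\Leb^d(E_{v,r})=0$.

Suppose that $x$ and $x'=x-tv$ both belong to $E_{v,r}$, with $0<t<1$. By
\eqref{defE} at $x$ and at $x'$, there are $y\in\Gamma_x$ and
$y'\in\Gamma_{x'}$ such that
\[
c(x-v,y)\le r\le c(x,y)\qquad\text{and}\qquad c(x'+v,y')\le r.
\]
By Lemma \ref{swap} this contradicts the fact that $\Gamma$ is IM. Therefore
the translates $E_{v,r}+v/k$, $k=1,2,\dots$, are pairwise disjoint. They have
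equal measure and lie in one bounded set, so their measure is zero.

\smallskip
\noindent\underline{\textbf{Step 2}}: the map.

Let $N$ be the union of the sets $E_{v,r}$ with $v\in\Q^d\setminus\{0\}$ and
$r\in\Q$. It is a Borel set, and $\mu(N)=0$ by Step 1. Suppose that $\Gamma_x$
contains two different points $y,\tilde y$, labelled so that
$c(x,y)\ge c(x,\tilde y)$. The set of vectors $v$ satisfying \eqref{twist} is
open, nonempty, and does not contain $0$. Choose a rational $v$ in it, and a
rational $r$ between the two sides of \eqref{twist}. Then \eqref{defE} holds,
so $x\in N$.

Thus $\Gamma_x$ is a single point $T(x)$ for every $x$ in the Borel set
$D=\pi^1(\Gamma)\setminus N$. Since $\Gamma$ is compact, $T$ is continuous on
$D$, and setting $T=0$ outside $D$ gives a Borel map. Its graph contains the
set $\Gamma\setminus(N\times\R^d)$, which has full $\gamma$-measure. Hence
$\gamma=(Id\times T)_\sharp\mu$ and $T_\sharp\mu=\nu$.
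\end{proof}

\begin{rmk}
Letting $v$ vary in a ball shows, as in the classical theory \cite{Zaj}, that it
is enough for $\mu$ to vanish on Lipschitz hypersurfaces. Indeed, by continuity,
every $x$ for which $\Gamma_x$ has two points belongs to one of the sets
\[
E=\bigcap_{|w-v|\le\rho}E_{w,r},
\qquad v\in\Q^d,\quad r,\rho\in\Q,\quad 0<\rho<|v|.
\]
Let $x\ne x'$ be points of $E$ with $|x-x'|<|v|-\rho$, labelled so that
$x-x'=tv+u$ with $u\perp v$ and $t\ge0$. If $|u|\le\rho t$, then $x'=x-tw$ with
$w=v+u/t$, $|w-v|\le\rho$, and $0<t<1$, which Step 1 excludes. So $t<|u|/\rho$,
and every subset of $E$ of diameter less than $|v|-\rho$ lies in a Lipschitz
graph over $v^\perp$. In Step 2 one can then take for $N$ a countable union of
such graphs.
\end{rmk}

\section{On the comparison of two transport maps}\label{sec:two}

In \cite{BDK} the construction of cones serves a second purpose, namely the
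proof of a lemma leading to a uniqueness result. The argument above covers this
use as well.

\begin{prp}\label{twomaps}
Let $c$ be continuous and satisfy {\rm(ii)} and \eqref{twist}. Let
$S,T:\R^d\to\R^d$ be Borel maps and let $A$ be a Borel set. If the pairs
$(x,S(x))$ and $(x',T(x'))$ satisfy \eqref{IM} for all $x,x'\in A$, then $S=T$
at $\Leb^d$-almost every point of $A$.
\end{prp}

\begin{proof}
The hypothesis is symmetric in $S$ and $T$ and passes to subsets of $A$. We may
therefore assume that $A$ is bounded and that $c(x,S(x))\ge c(x,T(x))$ on $A$.
For $v\ne0$ and $r\in\R$, the set of $x\in A$ such that
\[
\max\{c(x-v,S(x)),\,c(x+v,T(x))\}\le r\le c(x,S(x))
\]
is bounded and Borel. By Lemma \ref{swap} with $y=S(x)$ and $y'=T(x')$, it does
not contain two points $x$ and $x'=x-tv$ with $0<t<1$. As in Step 1, it is
negligible. As in Step 2, these sets with $v$ and $r$ rational cover
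$A\cap\{S\ne T\}$.
\end{proof}

\begin{crl}
Let $c$ be as above, and let $S,T$ be Borel maps which differ at every point of
a Borel set $A$. Let $\mathcal R(A)$ be the set of $z$ such that $(z,T(z))$ and
$(x,S(x))$ violate \eqref{IM} for some $x\in A$. Then
$\Leb^d(A\setminus\mathcal R(A))=0$.
\end{crl}

\begin{proof}
The set $\mathcal R(A)$ is Borel, being the preimage of an open set under
$z\mapsto(z,T(z))$. Apply Proposition \ref{twomaps} to
$A\setminus\mathcal R(A)$.
\end{proof}

This contains \cite[Lemma 3.1]{BDK}, and shows that neither map has to be
$\infty$-monotone there. We have nothing to add to the way in which uniqueness
is deduced from that lemma in \cite[Theorem 3.3]{BDK}.

\section{Two examples}\label{sec:ex}

Condition \eqref{twist} involves no normals, so it can also be checked for
costs whose sublevel sets have corners.

\begin{xpl}
Let $c(x,y)=h(G(y)-x)$, where $h:\R^d\to[0,\infty)$ is continuous and strictly
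quasiconvex and $G:\R^d\to\R^d$ is continuous and injective. Then (ii) holds.
Given $y\ne\tilde y$, take $v=\frac12(G(\tilde y)-G(y))$. We get
\[
c(x-v,y)=c(x+v,\tilde y)=h\Big(\frac{G(y)+G(\tilde y)}2-x\Big)
<\max\{c(x,y),c(x,\tilde y)\},
\]
so Theorem \ref{main} applies. For $G=Id$ these are the costs of \cite{Jyl}.
They need not satisfy (iii), as $h(z)=|z|^2+|z_1|$ shows for $d\ge2$.
\end{xpl}

\begin{xpl}
Assumption (ii) alone is not enough. Let $d=1$ and
$c(x,y)=\big|x-|y|\big|$, so that (ii) holds while \eqref{twist} fails for
$\tilde y=-y\neq0$. Let $\mu$ be the Lebesgue measure on $[1,2]$, and let
$\gamma$ send each $x$ to $x$ and to $-x$ with equal probability. The cost
vanishes on $\supp\gamma$, so $\gamma$ is IM, but it is not induced by a map.
\end{xpl}

\end{document}
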